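\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\title{Level $\ell$ curves which determine their K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r_{g,\ell}:\mathcal P_{g,\ell}\to\mathcal R_{g,\ell}$ be the Mukai map for genus $g$ curves on level $\ell$ K3 surfaces. Garbagnati and Verra proved that $r_{5,3}$ is birational on the standard component. For all $3\le\ell\le8$, all $g\ge2$ and every irreducible component of $\mathcal P_{g,\ell}$, standard or not, we decide whether $r_{g,\ell}$ is birational onto its image. When it is, every smooth curve on every surface of least Picard number determines that surface. In particular $\mathcal R_{3,5}$, $\mathcal R_{3,6}$, $\mathcal R_{2,7}$ and $\mathcal R_{2,8}$ are birational to the corresponding standard components. The proof uses Fano threefolds with a group action.
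\end{abstract}

\maketitle

\section{Introduction}

This paper is about recovering a K3 surface from a \emph{level $\ell$ curve} lying on it. Such a curve is a pair $(C,\eta)$, where $C$ is a smooth complex curve of genus $g\ge2$ and $\eta\in\Pic C$ has order $\ell$. These pairs have an irreducible moduli space $\mathcal R_{g,\ell}$.

Let $\sigma$ be a symplectic automorphism of order $\ell$ of a K3 surface $X$, so that $\ell\le8$ by \cite{N1}. The minimal desingularization $S$ of $X/\langle\sigma\rangle$ is a K3 surface, and the cover is defined by some $\mathcal E\in\Pic S$. This class and the $r$ exceptional curves generate a lattice $\mathbb M_\ell$ of rank $r$. Let $\mathcal L\in\mathbb M_\ell^\perp$ be big and nef of genus $g$; we do not assume it primitive. Following Garbagnati and Verra \cite{GV}, we call $(S,\mathcal L,\mathcal E)$ a \emph{level $\ell$ K3 surface}. Let $\mathcal P_{g,\ell}$ be the moduli space of these triples together with a smooth connected $C\in|\mathcal L|$. The \emph{level $\ell$ Mukai map} is
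\[
r_{g,\ell}:\mathcal P_{g,\ell}\to\mathcal R_{g,\ell},\qquad [S,\mathcal L,\mathcal E,C]\mapsto[C,\mathcal E|_C].
\]
Each component of $\mathcal P_{g,\ell}$ has dimension $19-r+g$. At its very general point $S$ is \emph{Picard general}, that is, $\rk\Pic S=r+1$. The number
\[
d=[\Pic S:\ZZ\mathcal L\oplus\mathbb M_\ell]
\]
will be called the \emph{index} of the component. Index one defines the \emph{standard} component $\mathcal P^\perp_{g,\ell}$.

The classical Mukai map is birational onto its image exactly for $g=11$ and $g\ge13$, see \cite{M1,CLM}. In that range every smooth curve in the primitive class of a K3 surface of Picard number one determines the surface, \cite{F}. For $\ell=2$ the standard map is birational onto its image exactly for $g=7$ and $g\ge9$, and the other primitively polarized components are also understood, \cite{FV,KLV1,KLV2}.

For $\ell=3,4,5,6,7,8$ the source and the target of $r_{g,\ell}$ have the same dimension when $g$ is, respectively,
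\[
g_\ell=5,\ 4,\ 3,\ 3,\ 2,\ 2,
\]
see \cite[Section 5]{GV}. The main theorem of \cite{GV} concerns the standard component in level $3$. It states that $r_{5,3}$ is birational and that $r_{4,3}$ and $r_{6,3}$ are not of maximal rank, the last proof being only sketched. Generic injectivity for $g\ge7$ is left open there, as are the higher levels. We settle the birationality question in all cases.

\begin{theorem}\label{A}
Let $3\le\ell\le8$ and $g\ge2$. The map $r_{g,\ell}:\mathcal P^\perp_{g,\ell}\to\mathcal R_{g,\ell}$ is birational onto its image if and only if
\[
g\ge g_\ell\quad\text{and}\quad(g,\ell)\ne(6,3),\ (4,4).
\]
For these two pairs its general fibre is an irreducible rational curve.
\end{theorem}

Thus $r_{3,5}$, $r_{3,6}$, $r_{2,7}$ and $r_{2,8}$ are birational. Moreover the anomaly in genus $g_\ell+1$, suggested in \cite{GV}, does not occur for $\ell\ge4$. We do not discuss dominance for $g<g_\ell$.

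\begin{theorem}\label{B}
Let $3\le\ell\le8$, $g\ge2$, and let $\mathcal P$ be a component of $\mathcal P_{g,\ell}$ of index $d\ge2$. Then $r_{g,\ell}|_{\mathcal P}$ is birational onto its image, except precisely in the following cases. An entry $(g,d,f)$ means that the general fibre has dimension $f$.
\[
\begin{array}{c|l|l}
\ell&\mathcal L\text{ primitive}&\mathcal L\text{ not primitive}\\ \hline
3&(4,3,4),\ (7,3,2),\ (10,3,1)&(5,2,4),\ (9,2,1),\\
&&(10,3,1),\ (13,6,1)\\
4&(3,2,4)',\ (3,2,3)'',\ (4,2,2),&(5,2,2),\ (9,4,1)\\
&(5,2,1),\ (5,4,2),\ (7,2,1)'&\\
5&(6,5,1)&(5,2,1)\\
6&(3,2,2),\ (4,3,1),\ (7,6,1)&(5,2,1)\\
7&\text{none}&\text{none}\\
8&(2,2,1),\ (3,4,1)&\text{none}
\end{array}
\]
The mark $'$ restricts an entry to the case where $\sigma$ acts by the same scalar, at its four fixed points, on the square root of the pull-back of $\mathcal L$ to $X$. The mark $''$ restricts it to the opposite case.
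\end{theorem}

The positive part of both theorems holds with no generality assumption on $C$.

\begin{theorem}\label{C}
Let $x=[S,\mathcal L,\mathcal E,C]$ lie on a component for which birationality is asserted above. If $S$ is Picard general, then $x$ is the only point of $\mathcal P_{g,\ell}$ over $[C,\mathcal E|_C]$.
\end{theorem}

We work with the \'etale cover $\Gamma\subset X$ of $C$; for $\ell=2$ these covers are studied in \cite{DL}. The link between fibres of the Mukai map and Fano threefolds is due to Mukai and Beauville \cite{B}. Its converse is due to Ciliberto, Dedieu and Sernesi \cite{CDS}, building on \cite{W,ABS}. In \cite[(2.10)]{CDS} and \cite{T} it is combined with Prokhorov's degree bound, which settles curves of genus greater than $37$ and Clifford index at least $3$. We make this method equivariant in Section 3. In Section 4 one step of the minimal model program deals with non terminal singularities and reduces the problem to Prokhorov's list of $G$-Fano threefolds. That part holds for every finite symplectic group. Sections 5 and 6 treat the cases which remain, and Section 7 constructs the last exceptional families.

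\section{Some preliminaries}

Put $G=\langle\sigma\rangle$ and $\overline S=X/G$. By \cite[Section 3]{GV}, a point of $\mathcal P_{g,\ell}$ amounts to a triple $(X,\sigma,\Gamma)$, where $\Gamma\subset X$ is a smooth connected curve on which $G$ acts freely. Its image in $\mathcal R_{g,\ell}$ amounts to $(\Gamma,\sigma)$. We linearize $H=\OO_X(\Gamma)$ so that the equation of $\Gamma$ is invariant, and write
\[
H=dA\ \text{ with $A$ primitive},\qquad d^2A^2=2\ell(g-1).
\]
Linearized line bundles on $X$ are the same as Weil divisor classes on $\overline S$. Every invariant line bundle can be linearized, because $G$ is cyclic. Hence $\Pic S/\mathbb M_\ell\cong(\Pic X)^G$. So $S$ is Picard general exactly when
\begin{equation}\label{gen}
(\Pic X)^G=\ZZ A .
\end{equation}
In that case $A$ is ample and $d$ is the index.

By the local Torelli theorem and $H^1(H)=0$, the deformations of $(X,\sigma,\Gamma)$ are unobstructed. Their periods fill an open set of the period domain of $H^2(X,\ZZ)^G\cap H^\perp$, so \eqref{gen} holds very generally. The sequence
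\[
0\to T_X(-H)\to T_X(-\log\Gamma)\to T_\Gamma\to0
\]
shows that the kernel of the differential of the Mukai map has dimension
\[
f:=\dim H^1(T_X(-H))^G .
\]
By generic smoothness, the general value of $f$ on a component is the dimension of the general fibre.

Until the end of Section 4, $G$ is \emph{any} finite group of symplectic automorphisms of $X$, and $\Gamma\in|dA|$ is a smooth $G$-stable curve.

\begin{lemma}\label{orbit}
Assume \eqref{gen}, and let $D\in\Pic X$ have an orbit of length $n\ge2$. Then $A^2$ divides $n\,DA$, and
\[
D^2\le\frac{(DA)^2}{A^2}-2+\frac2n .
\]
\end{lemma}

\begin{proof}
The sum of the orbit is $mA$, where $m=n\,DA/A^2$ is an integer. Let $D'\ne D$ be in the orbit. Then $D-D'$ is orthogonal to the ample class $A$, so $(D-D')^2\le-4$, that is, $DD'\ge D^2+2$. Therefore $m\,DA\ge nD^2+2(n-1)$.
\end{proof}

\begin{lemma}\label{cliff}
Assume \eqref{gen}.
\begin{enumerate}
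\item If $H^2\ge20$, then $\Gamma$ has Clifford index at least $3$.
\item If $A^2\le8$, then $|A|$ is base point free and $\bigoplus_kH^0(kA)$ presents $X$ as a complete intersection. Its type is $(6)\subset\PP(1^3,3)$, $(4)\subset\PP^3$, $(2,4)\subset\PP(1^4,2)$, $(2,3)\subset\PP^4$ or $(2,2,2)\subset\PP^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of an elliptic curve $F$ is not invariant, so Lemma \ref{orbit} gives $(FA)^2\ge A^2$. It also excludes $FA=3$ with $A^2=8$, since then $8$ divides $n$. Now (2) follows from \cite{SD}.

Suppose the Clifford index is $c\le2$. By \cite{GL} and \cite[Lemma 8.3]{Kn} there is a smooth curve $D$ with $0\le D^2\le c+2$ and $DH=D^2+c+2$. If $D^2=0$, then $H^2\le(DH)^2\le16$. If $D^2=2$ or $4$, then $H^2\le18$ by the Hodge index theorem. This proves (1).
\end{proof}

\section{Extensions of the covering curve}

Let $\Gamma\subset\PP(W)$ be a canonical curve of Clifford index at least $3$, where $W=H^0(\omega_\Gamma)^*$. We recall some facts from \cite{W,CDS}. The ideal of $\Gamma$ is generated by a space $I_2$ of quadrics, with linear syzygies, and $H^0(N_\Gamma(-2))=0$. Put
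\[
\mathsf N=H^0(N_\Gamma(-1))\subset\operatorname{Hom}(I_2,W^*),\qquad \mathsf R=\mathsf N/W,
\]
where $W$ is embedded by differentiation. Then $\mathsf R$ is canonically dual to the cokernel of the Wahl map $\Phi:\bigwedge^2H^0(\omega_\Gamma)\to H^0(\omega_\Gamma^{3})$.

Consider an arithmetically Cohen--Macaulay surface in $\PP(W\oplus\CC)$ whose section by $t=0$ is $\Gamma$. It has equations
\begin{equation}\label{eqs}
q+t\,u(q)+t^2h_u(q)=0,\qquad q\in I_2,
\end{equation}
with $u\in\mathsf N$ and $h_u\in I_2^*$. The term $h_u$ is determined by $u$, since two choices differ by an element of $H^0(N_\Gamma(-2))$. The substitution $(x,t)\mapsto(x+tw,\lambda t)$ replaces $u$ by $\lambda u+w$. In particular the surface is a cone if $u\in W$.

More generally, let $\Gamma=\Sigma\cap\PP(W)$ be a transversal linear section of an arithmetically Cohen--Macaulay variety $\Sigma\subset\PP(U)$, with $U\neq W$. Each $q\in I_2$ extends to a unique quadric $Q$ through $\Sigma$, and
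\begin{equation}\label{taylor}
Q(x+tu)=q(x)+t\,\partial_uQ(x)+t^2Q(u),\qquad x\in W,\ u\in U .
\end{equation}
The middle term defines a linear map $U\to\mathsf N$, which is the identity on $W$. We call $\Sigma$ \emph{universal} if this map is bijective. By \cite[(2.2)]{CDS}, an arithmetically Gorenstein universal $\Sigma$ exists if $\Gamma$ has genus at least $11$ and $\mathsf R\ne0$.

\begin{lemma}\label{univ}
If $\Sigma$ is universal, the natural action of $\operatorname{Aut}\Gamma$ on $U=\mathsf N$ preserves $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, $\Sigma\setminus\Gamma$ is the set of points $[u]\notin\PP(W)$ with $h_u=0$. The map $u\mapsto h_u$ is equivariant, by uniqueness.
\end{proof}

Let $G\subset\operatorname{Aut}\Gamma$. A \emph{model} of $(\Gamma,G)$ is a K3 surface with a symplectic action of $G$ and an equivariant embedding of $\Gamma$.

\begin{proposition}\label{models}
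Suppose that $(\Gamma,G)$ has a model $X$.
\begin{enumerate}
\item The isomorphism classes of models inject into $\PP(\mathsf R^G)$.
\item If $\Gamma$ has genus at least $11$, their image is open and parametrizes an algebraic family. If moreover $\Gamma$ is ample on $X$ and $f=0$, then $\dim\mathsf R^G=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
An action on a K3 surface containing $\Gamma$ is symplectic if and only if the adjunction isomorphism $\OO_\Gamma(\Gamma)\cong\omega_\Gamma$ is equivariant. So for a model we have $H^0(H)\cong W^*\oplus\CC t$ as $G$-modules, with $t$ invariant. Its image under $|H|$ has equations \eqref{eqs}, with $u\in\mathsf N^G$ and $u\notin W$. Two models with the same point of $\PP(\mathsf R^G)$ are related by a substitution with $w\in W^G$. This substitution is equivariant and is the identity on $\Gamma$. Hence (1) holds.

For (2), take $\Sigma$ universal. The surfaces $\Sigma\cap\PP(W\oplus\CC u)$, with $u\in\mathsf N^G\setminus W$, form a flat family of $G$-surfaces over $\PP(\mathsf R^G)$. Those with at most Du Val singularities form an open set. Their minimal resolutions are models, by the first sentence of the proof. If $\Gamma$ is ample, $X$ is itself a member of the family. If also $f=0$, it has no nontrivial deformation as a model, so $\PP(\mathsf R^G)$ is a point.
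\end{proof}

Thus Theorem \ref{C} will follow from $\dim\mathsf R^G=1$. Also, in case (2) the fibre of the Mukai map is the image of an open subset of a projective space.

\section{Fano threefolds with a group action}

\begin{theorem}\label{fano}
Let $G$ be a finite symplectic group satisfying \eqref{gen}. Assume $A^2\ge10$, $H^2\ge20$ and $\dim\mathsf R^G\ge2$. Then $X$ is an anticanonical section of a Fano threefold $V$, to which the action extends, with $\rk(\Cl V)^G=1$. One of the following holds.
\begin{enumerate}
\item $d=1$, $V$ is terminal, and $(A^2,\rk\Pic V)$ is one of
\[
(22,1),\ (20,2),\ (28,2),\ (30,3),\ (24,4).
\]
In the last case $G$ acts transitively on a set of four elements.
\item $d=2$ and $A^2=10$.
\item $d=2$, $A^2=12$, and $V$ is $(\PP^1)^3$ or a divisor of bidegree $(1,1)$ in $\PP^2\times\PP^2$.
\item $d=2$, $A^2=12$, and there is an equivariant double cover $\psi:X\to Z$ of a smooth sextic del Pezzo surface, with $A=\psi^*(-K_Z)$ and $\rk(\Pic Z)^G=1$.
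\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the threefold.} By Lemma \ref{cliff}, $\Gamma$ has a universal extension $\Sigma$. Let $u\in\mathsf N^G$ define $X$. Choose a plane $\mathsf N_0\subset\mathsf N^G$ containing $u$, with $\mathsf N_0\cap W=0$, and put $V=\Sigma\cap\PP(W\oplus\mathsf N_0)$. This threefold is $G$-stable by Lemma \ref{univ}. It is not a cone, since a vertex would lie in the kernel of $U\to\mathsf N$. Hence it is a Fano threefold with canonical Gorenstein singularities and $-K_V=\OO_V(1)$, by \cite[(2.9)]{CDS}. It is smooth along its hyperplane section $X$, so its singularities are isolated.

The restriction $\Cl V\to\Pic X$ is injective. Indeed, suppose $\OO_X(D)$ is trivial. We have $H^1(\OO_V(D-kX))=0$ for $k\gg0$, by the Enriques--Severi--Zariski lemma. Since $H^1(\OO_X(-kH))=0$, descending induction gives the same for $k=1$. So $D$ is equivalent to an effective divisor disjoint from $X$, which must be zero. Therefore $\rk(\Cl V)^G=1$.

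\emph{Step 2: $V$ is terminal.} Then $V$ has a smoothing with the same Picard group, intersection form and canonical class, see \cite{Na} and \cite[Theorem 6.1]{P3}. Note that the Fano index of $V$ divides $d$.

Suppose $\rk\Pic V=1$. Iskovskikh's list \cite{IP} and our numerical assumptions leave only degree $22$ with $d=1$, and degree $40$ with $d=2$.

Suppose $\rk\Pic V>1$. By \cite[Theorem 1.2]{P3}, the possible pairs $(-K_V^3,\rk\Pic V)$ with degree at least $20$ are $(20,2)$, $(28,2)$, $(30,3)$, $(24,4)$, $(48,2)$ and $(48,3)$. The first four force $d=1$. In the last two $V$ is a del Pezzo threefold of degree $6$, hence one of those in (3), by \cite{P2}. For $(24,4)$ the smoothing is a divisor of type $(1,1,1,1)$ in $(\PP^1)^4$, whose cubic form is $6\sum_{i<j<k}x_ix_jx_k$. The singular points of this cubic are the four coordinate points. So $G$ permutes the four basic classes, and it does so transitively because the invariant part has rank one.

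\emph{Step 3: $V$ is not terminal.} We use the equivariant minimal model program, see \cite{P4}. Let $\mu:Y\to V$ be a crepant $G\QQ$-factorial terminalization. It is an isomorphism near $X$, and it contracts its exceptional divisors to points. Choose an invariant ample divisor $B$ on $Y$. By Step 1, $\mu_*B$ is $\QQ$-Cartier. The invariant $\QQ$-divisor $E=\mu^*\mu_*B-B$ is then exceptional, effective and nonzero, and $-E$ is $\mu$-ample.

For small $\varepsilon>0$ the pair $(Y,\varepsilon E)$ is klt and $-K_Y-\varepsilon E$ is ample. So the invariant Mori cone is polyhedral. Some extremal ray is positive on $E$, and hence negative on $K_Y$. Let $\phi:Y\to Z$ be its contraction. Curves in the support of $E$ are $K_Y$-trivial, so $\phi$ contracts none of them. A surface contracted to a point would meet $E$ in a curve, because $E$ is $\phi$-ample. Thus \emph{every fibre of $\phi$ has dimension at most one}.

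Suppose $\phi$ is birational. It is not small, since $Y$ is terminal and Gorenstein, see \cite{Cu}. Hence $Z$ is terminal and $K_Y=\phi^*K_Z+D$ with $D>0$. The components of $D$ map onto curves, at whose generic points $Z$ is smooth. So $D$ is integral. It is therefore Cartier by \cite[Lemma 5.1]{Ka}, and $K_Z$ is Cartier by the contraction theorem. Since $X$ meets every contracted curve, $D|_X=mA$ with $m\ge1$. Thus
\[
\phi^*(-K_Z)|_X=(d+m)A .
\]
This class is ample and $\phi_*X\in|-K_Z|$. So $-K_Z$ is nef, and $-K_Z^3=(d+m)^2A^2$. Canonical Gorenstein Fano threefolds have degree at most $72$, by \cite{P1}. Applied to the anticanonical model of $Z$, this gives $(d+1)^2A^2\le72$. That is impossible, since $A^2\ge10$ and $d^2A^2\ge20$.

Hence $Z$ is a normal surface, and the general fibre of $\phi$ is a rational curve meeting $X$ twice. The surface $Z$ is rational, because $Y$ is rationally connected \cite{Z}. By \eqref{gen}, an invariant ample class on $Z$ pulls back to an ample class on $X$. So $\psi=\phi|_X$ is a finite double cover. Its involution is not symplectic and has a fixed curve, since $Z$ is rational. Thus $Z$ is smooth, and the ramification curve has class $\psi^*(-K_Z)=mA$ with $m\ge1$.

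So $Z$ is a del Pezzo surface with $\rk(\Pic Z)^G=1$ and $2K_Z^2=m^2A^2$. From $A^2\ge10$ we get $m=1$. Hence $K_Z$ is primitive and $K_Z^2\ge5$. The blow-ups of $\PP^2$ in one or two points carry an invariant $(-1)$-curve, so $K_Z^2$ is $5$ or $6$. Finally $20\le-K_V^3\le72$ gives $d=2$. We are in case (2) or (4).
\end{proof}

\begin{remark}
In particular, let $G$ be any finite symplectic group satisfying \eqref{gen}. If $\Gamma\in|A|$ is a smooth $G$-stable curve of genus $14$ or at least $17$, then $X$ is the only model of $(\Gamma,G)$.
\end{remark}

\section{The Mukai map on the standard component}

From now on $G=\langle\sigma\rangle$ has order $\ell\ge3$ and acts freely on $\Gamma$.

\begin{proposition}\label{std}
Assume \eqref{gen}, $d=1$, $g\ge g_\ell$ and $(g,\ell)\ne(6,3),(4,4)$. Then $\Gamma$ has Clifford index at least $3$, and $\dim\mathsf R^G=1$.
\end{proposition}

\subsection{The case of genus at least 3}
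Here $A^2=2\ell(g-1)\ge20$, so Lemma \ref{cliff} applies. Suppose $\dim\mathsf R^G\ge2$. We are then in case (1) of Theorem \ref{fano}, and $G$ has no invariants on $\Pic V\otimes\QQ/\QQ K_V$.

Degree $22$ is not a multiple of $2\ell$. Degrees $20$ and $28$ force $\ell=5$ and $\ell=7$, and these groups act trivially on $\QQ$. Degree $30$ forces $\ell=3$ or $5$. The group of order $5$ acts trivially on $\QQ^2$, so $(g,\ell)=(6,3)$. In degree $24$ the order $\ell$ divides $12$ and is a multiple of $4$, so $(g,\ell)=(4,4)$. Both pairs were excluded. \qed

\subsection{The case of genus 2}
Now $\ell=7$ or $8$, $H^2=2\ell$, and $\Gamma$ has genus $\ell+1$. Let $\Sigma\subset\PP(U)$ be the Grassmannian $G(2,6)\subset\PP^{14}$ if $\ell=7$, and the Lagrangian Grassmannian $LG(3,6)\subset\PP^{13}$ if $\ell=8$.

\begin{lemma}
The curve $\Gamma$ is Brill--Noether general, and it is a transversal linear section of $\Sigma$.
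\end{lemma}

\begin{proof}
Let $D\ne0$ be base point free with $DH<2\ell$. Its orbit length $n$ divides $\ell$, and $2\ell$ divides $n\,DH$. So $DH$ is even. Lemma \ref{orbit} now gives $DH\ge6$, and $D^2\le0,2,4$ for $DH=6,8,10$ respectively. In these three cases $h^0(D)\le2,3,4$.

Let $H=D_1+D_2$ with $D_i>0$. We claim that $h^0(D_1)h^0(D_2)\le\ell+1$. This is clear if one factor is $1$. Otherwise we pass to the moving parts, and find that the product is at most $6$ for $\ell=7$ and at most $9$ for $\ell=8$. Thus $(X,H)$ is Brill--Noether general in Mukai's sense. By \cite[Theorem 1]{Ha} or \cite[Theorem 1.5]{Sh}, so is every smooth curve in $|H|$. Finally, a curve of genus $8$ without a $g^2_7$, or of genus $9$ without a $g^1_5$, is a transversal linear section of $\Sigma$, by \cite{M2,M3}.
\end{proof}

\begin{lemma}\label{onto}
The map $U\to\mathsf N$ is surjective.
\end{lemma}

\begin{proof}
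Let $n=\dim\Sigma$, so that $\omega_\Sigma=\OO(2-n)$, and put $\mathcal N=N_\Sigma(-1)$. The affine tangent bundle $\widehat T$ fits in the sequences
\[
0\to\widehat T\to U\otimes\OO\to\mathcal N\to0,\qquad 0\to\OO(-1)\to\widehat T\to T_\Sigma(-1)\to0 .
\]
We have $\mathsf N=H^0(\mathcal N|_\Gamma)$. By the Koszul complex it suffices to prove $H^1(\widehat T)=0$ and $H^i(\mathcal N(-i))=0$ for $1\le i\le n-1$.

Except for $i=n-1$, these follow by Serre duality from $H^j(\Omega^1_\Sigma(2-j))=0$ for $1\le j\le n-1$. The latter holds for $j=1$ and $j=n-1$ because $\Omega^1_\Sigma(1)$ and $T_\Sigma(-1)$ are acyclic, by Bott's theorem. It holds for $j=2$ because $h^{1,2}(\Sigma)=0$, and for the other $j$ by Akizuki--Nakano vanishing.

The group $H^{n-1}(\mathcal N(1-n))$ is dual to the cokernel of $U^*\otimes U^*\to H^0(\widehat T^*(1))$. Now $\Sym^2U^*\to H^0(\OO(2))$ and $\bigwedge^2U^*\to H^0(\Omega^1_\Sigma(2))$ are nonzero equivariant maps to irreducible representations. So both are onto, and the cokernel vanishes.
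\end{proof}

We can now finish the proof of Proposition \ref{std}. The $G$-module $W$ is the sum of the regular and the trivial representation. Hence $(\bigwedge^2W^*)^G$ has dimension $4$, while $H^0(\omega_\Gamma^3)^G=H^0(\omega_C^3)$ has dimension $5$. So we must show that $(\ker\Phi)^G=0$.

If $\ell=7$, then $\Phi$ maps $\CC^{28}$ to $\CC^{35}$, with corank at most $7$ by Lemma \ref{onto}. So it is injective.

If $\ell=8$, then $\Phi$ maps $\CC^{36}$ to $\CC^{40}$, with corank at most $5$. The space $U$ carries an $Sp_6$-invariant symplectic form $\beta$, which maps to zero in $H^0(\Omega^1_\Sigma(2))$. So $\beta|_W\in\ker\Phi$, and $\beta|_W\ne0$ because $\dim W>7$. Hence $\beta|_W$ spans $\ker\Phi$, the corank is $5$, and $\Sigma$ is universal. By Lemma \ref{univ}, $\sigma$ acts on $U$ as $\lambda s$, with $\lambda\in\CC^*$ and $s\in Sp_6$.

Suppose $\beta|_W$ is invariant. Then $\lambda=\pm1$, so $\sigma\in Sp_6$. This group has no nontrivial character. Hence $\det U$ is trivial and $\omega_\Sigma\cong\OO(-4)$ equivariantly. Adjunction gives $\omega_\Gamma\cong\OO_\Gamma(1)\otimes\det(U/W)$. But $\omega_\Gamma\cong\OO_\Gamma(1)$ equivariantly, by the definition of $W$. So $\det W$ is trivial. This is false, because $\sigma$ has determinant $-1$ on the regular representation. \qed

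\section{The Mukai map on the non standard components}

In this section we assume \eqref{gen} and $d\ge2$.

\subsection{Local invariants}
The singular points of $\overline S$ have types $\mathsf A_{n_i-1}$. For $\ell=3,\dots,8$ the sequence $(n_i)$ is, by \cite{N1},
\[
(3^6),\quad(4^4,2^2),\quad(5^4),\quad(6^2,3^2,2^2),\quad(7^3),\quad(8^2,4,2).
\]
At each point, one of the two tangent characters identifies the character group of the stabilizer with $\ZZ/n_i$. A linearized line bundle $M$ thus has a \emph{type} $b\in\bigoplus\ZZ/n_i$. Riemann--Roch on $\overline S$, \cite[Theorem 9.1]{R}, reads
\begin{equation}\label{RR}
\chi(M)^G=2+\frac{M^2}{2\ell}-\delta(b),\qquad\delta(b)=\sum_i\frac{b_i(n_i-b_i)}{2n_i},\quad0\le b_i<n_i .
\end{equation}
Let $\epsilon$ generate the character group of $G$, and let $e$ be its type. The $e_i$ are units, and $\delta(e)=2$ by \eqref{RR}. After choosing signs and order, $e=(1,\dots,1)$ for $\ell=3,4,6$. For $\ell=5,7,8$ it is $(1,1,2,2)$, $(1,2,3)$, $(1,3,1,1)$.

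Linearize $A$ so that its type $a$ has $a_1=0$. The type of $H$ is zero, so $H=A^{d}$ as linearized bundles and $da=0$. Moreover $\mathcal L$ is primitive exactly when $a$ has order $d$. The integrality of \eqref{RR} for $A$ and $A\otimes\epsilon$ gives
\begin{equation}\label{cong}
\sum a_ie_i/n_i\in\ZZ,\qquad A^2\equiv2\ell\,\delta(a)\pmod{2\ell}.
\end{equation}
Up to the choices made above, the nonzero solutions are as follows. The subscript is $A^2$ modulo $2\ell$.
\[
\begin{array}{c|c|l}
\ell&\text{order}&a\\ \hline
3&3&(000111)_0,\ (001122)_2,\ (000012)_4\\
4&2&(002200)_0,\ (000011)_4,\ (002211)_4,\ (000210)_6\\
4&4&(001110)_0,\ (001311)_2,\ (012310)_4,\ (001300)_6\\
6&2&(030010)_0,\ (000011)_6\\
6&3&(022000)_0,\ (021100)_4,\ (001200)_8\\
8&2&(0401)_4,\ (0420)_8,\ (0021)_{12}\\
8&4&(0210)_2,\ (0231)_6
\end{array}
\]
In addition, for $\ell=6$ there are the sums of a solution of order $2$ and one of order $3$; their subscripts add. For $\ell=5,7$ a nonzero $a$ forces $\ell\mid d$, and we shall only need the case $\ell=5$, $A^2=2$. Its solutions are $\pm(0023)$ and $\pm(0111)$, which are equivalent under a change of the choices. The marks $'$ and $''$ in Theorem \ref{B} mean $a=(000011)$ and $a=(002211)$.

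\subsection{The case $A^2\le8$}
We say that an invariant section of $A^k\otimes\epsilon^j$ has degree $k$ and weight $j$. Let $h(k,j)$ be the dimension of the space of these sections. For $k>0$,
\[
h(k,j)=2+\frac{k^2A^2}{2\ell}-\delta(ka+je).
\]
Present $X$ as in Lemma \ref{cliff}. Choose the variables with degrees $w_i$ and weights $\alpha_i$, and the equations with degrees $d_j$ and weights $\beta_j$.

\begin{lemma}\label{ci}
We have $f=\sum_jh(d_j-d,\beta_j)-\sum_ih(w_i-d,\alpha_i)$.
\end{lemma}

\begin{proof}
There are equivariant exact sequences
\[
0\to\mathcal D\to\bigoplus A^{w_i}\otimes\epsilon^{\alpha_i}\to\bigoplus A^{d_j}\otimes\epsilon^{\beta_j}\to0,\qquad0\to\OO_X\to\mathcal D\to T_X\to0 .
\]
We have $H^0(\mathcal D(-H))=0$, and $H^1(A^k)=0$ for all $k$. So the right hand side of the formula is $\dim H^1(\mathcal D(-H))^G$. By Euler's formula, every section of $H$ lifts to $\mathcal D^*(H)$, namely to $1/d$ times its differential on the affine cone. Dually, $H^2(\OO_X(-H))\to H^2(\mathcal D(-H))$ is injective. Hence $H^1(\mathcal D(-H))\cong H^1(T_X(-H))$.
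\end{proof}

In particular $f=0$ unless $d\le6,4,3,2$ for $A^2=2,4,6,8$ respectively. The next table contains all the solutions of \eqref{cong} and $da=0$ in this range. In it $k_j$ denotes an equation of degree $k$ and weight $j$.
\[
\begin{array}{c|c|c|l|l|l}
\ell&A^2&a&\text{weights of }H^0(A)&\text{equations}&(d,f)\\ \hline
3&2&001122&0,1,2&6_0&(3,4),\ (6,1)\\
3&4&000012&0,0,1,2&4_0&(3,2)\\
3&6&0&0,0,0,1,2&2_0,3_0&(2,4),\ (3,1)\\
3&6&000111&0,0,1,2,2&2_2,3_0&(3,1)\\ \hline
4&2&001311&0,1,3&6_0&(4,2)\\
4&4&000011&0,0,1,3&4_0&(2,4),\ (4,1)\\
4&4&002211&0,1,2,3\quad[0]&2_2,4_0&(2,3),\ (4,1)\\
4&4&012310&0,1,2,3&4_2&(4,0)\\
4&6&000210&0,0,1,2,3&2_2,3_0&(2,2)\\
4&8&0&0,0,0,1,2,3&2_0,2_0,2_2&(2,2)\\
4&8&002200&0,0,1,2,2,3&2_0,2_2,2_2&(2,1)\\ \hline
5&2&0023&0,1,4&6_0&(5,1)\\ \hline
6&2&001211&0,1,5&6_0&(6,1)\\
6&4&021100&0,2,4,5\quad[1]&2_4,4_2&(3,1)\\
6&6&000011&0,0,1,3,5&2_0,3_3&(2,2)\\ \hline
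8&2&0210&0,2,7&6_2&(4,1)\\
8&4&0401&0,1,4,7&4_4&(2,1),\ (4,0)\\
8&8&0420&0,1,2,4,6,7&2_2,2_4,2_6&(2,0)
\end{array}
\]
The entries are computed as follows. The numbers $h(1,j)$ give the weights of $H^0(A)$. Comparing $\Sym^2H^0(A)$ with the numbers $h(2,j)$ gives the weights of the quadrics. In two rows this comparison forces a variable of degree $2$, whose weight is in brackets. In the other rows with $A^2=4$, such a variable can occur only with a quadric of the same weight, and the two cancel in Lemma \ref{ci}. The remaining weights follow from $\sum\alpha_i=\sum\beta_j$, which says that $\sigma$ is symplectic. For a double plane one also uses that the weight of the equation is twice that of the cubic variable. Lemma \ref{ci} then gives $f$.

Every case with $f=0$, inside or outside this range, has $H^2\ge20$. So in these cases $\dim\mathsf R^G=1$, by Lemma \ref{cliff} and Proposition \ref{models}.

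\subsection{The case $A^2\ge10$}

\begin{proposition}\label{big}
If $A^2\ge10$, then $\dim\mathsf R^G=1$, except possibly when $d=2$ and
\[
(g,\ell,a)=(9,3,0),\quad(7,4,000011),\quad(5,5,0),\quad(5,6,0).
\]
\end{proposition}

\begin{proof}
Suppose $\dim\mathsf R^G\ge2$ and apply Theorem \ref{fano}. In case (2), the conditions \eqref{cong} and $2a=0$ leave only $\ell=5$, $a=0$.

In case (4), $\sigma$ acts on the hexagon of lines of $Z$ as a rotation of order $6$. Indeed any other symmetry fixes a sublattice of $\Pic Z$ of rank at least $2$. So $\ell=6$, and $G$ acts freely on the hexagon. Its pull-back is a stable member of $|A|$ on which $G$ acts freely. Hence $a=0$.

Consider case (3). By the construction of $V$, there are invariant linear forms $t_1,t_2$ with $X=\{t_2=0\}$ and $\Gamma=\{t_1=t_2=0\}$. At a fixed point of $\sigma$ on $X$, the function $t_2/t_1$ is an invariant local equation of $X$. So through that point passes a curve of fixed points, transversal to $X$.

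If $V=(\PP^1)^3$, then $\sigma$ permutes the factors transitively. In suitable coordinates $\sigma(x,y,z)=(y,z,\tau x)$. A fixed curve exists only if $\tau=1$. Then $\ell=3$, and $2a=0$ gives $a=0$.

If $V\subset\PP^2\times\PP^2$, then $\sigma$ exchanges the two projections. So $\ell$ is even, and in suitable coordinates $\sigma(x,y)=(y,\tau x)$ with $\tau\ne1$. The only possible fixed curve is the diagonal of a line fixed pointwise by $\tau$. It has anticanonical degree $4$. Hence $\sigma$ has four fixed points on $X$, and $\ell=4$. These points lie on one connected fixed curve, so $a_1=\dots=a_4$. Thus $a=(000011)$.
\end{proof}

\section{The exceptional families}

Six cases are left: the standard pairs $(6,3)$ and $(4,4)$, where $a=0$, and the four in Proposition \ref{big}. We first show that one example of each is enough.

\begin{lemma}\label{irr}
For $\ell\le6$, the general value of $f$ on a component depends only on $(g,\ell,d,a)$.
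\end{lemma}

\begin{proof}
For a Picard general $S$, these data determine the lattice $\Lambda=\Pic S$ with its distinguished classes. It is obtained from $\ZZ\mathcal L\oplus\mathbb M_\ell$ by gluing $\mathcal L/d$ to $a$. For $\ell=3,4,5,6$ the discriminant group of $\mathbb M_\ell$ has $4,4,2,2$ generators. So that of $\Lambda$ needs at most $5,5,3,3$ generators, while $22-\rk\Lambda=9,7,5,5$. The difference is at least two. By \cite[Theorem 1.14.4]{N2}, $\Lambda$ then has a primitive embedding in the K3 lattice, unique up to isometry. By the Torelli theorem, two components with the same data are equal or complex conjugate, up to the choice of the generator $\sigma$. Neither operation changes $f$.
\end{proof}

\begin{proposition}\label{ex}
In each of the six remaining cases, the general value of $f$ is $1$.
\end{proposition}

In each case we construct a triple with $f=1$, near which the total dimension $h^1(T_X(-H))$ is constant. The dimension of each eigenspace is upper semicontinuous, so $f$ is then constant as well.

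\subsection{Threefolds in products of projective spaces}
Consider the following threefolds $V\subset P$, with $H=-K_V$.
\[
\begin{array}{c|c|l|c}
(g,\ell,d)&P&V&H\\ \hline
(6,3,1)&(\PP^2)^3&\sum x_iy_i=\sum y_iz_i=\sum z_ix_i=0&(1,1,1)\\
(4,4,1)&(\PP^1)^4&\text{general anti-invariant form in }|H|&(1,1,1,1)\\
(9,3,2)&(\PP^1)^3&P&(2,2,2)\\
(7,4,2)&(\PP^2)^2&x_0y_0+x_1y_2-x_2y_1=0&(2,2)
\end{array}
\]
In the first three rows $\sigma$ permutes the factors cyclically. In the last, $\sigma(x,y)=(y,\tau x)$, where $\tau$ changes the sign of $x_0$.

The Jacobian criterion shows that $V$ is smooth, except in the second row. There the linear system is stable under the diagonal $PGL_2$. In affine coordinates it contains
\[
x_1-x_2+x_3-x_4,\qquad x_1x_3-x_2x_4,\qquad(x_1-x_3)(x_2-x_4).
\]
So its base locus is the small diagonal, along which the first form is generically smooth. Hence $V$ has isolated singularities and does not contain the fixed surface of $\sigma^2$.

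In all four rows the points of $V$ with nontrivial stabilizer form a set of dimension one. Also, $\sigma$ fixes a curve in the diagonal, with normal eigenvalues $e^{\pm2\pi i/\ell}$. The invariant sections of $H$ have no base points: take the product of the same form over all factors, a $\tau$-invariant quadric in the last row. So two general invariant sections cut a K3 surface $X$ on which $\sigma$ is symplectic, and a smooth curve $\Gamma\subset X$ on which $G$ acts freely.

The degrees $30,24,48,48$ give the stated $g$. By the Lefschetz theorem $\Pic P$ is primitive in $\Pic X$, which gives the stated $d$. In the last row the fixed points of $\sigma$ lie on one connected fixed curve of $V$, so $a=(000011)$.

Now let $X\subset P$ be any smooth complete intersection of the same classes $N_j$. Let $B_i$ be the hyperplane classes of the factors. By the K\"unneth formula, the terms of the Koszul complex of $X$, twisted by any $N_j$, have no higher cohomology. So $H^0(P,N_j)\to H^0(X,N_j)$ is onto. In particular this holds for $H$. Hence the multiplication
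\[
H^0(P,B_i)\otimes H^0(X,H-B_i)\to H^0(X,H)
\]
is onto. Also $H-B_i$ is nef and big on $X$. The Euler sequences and Serre duality now give $H^k(T_P(-H)|_X)=0$ for $k=0,1$. Therefore
\[
H^1(T_X(-H))\cong H^0(N_{X/P}(-H))=\bigoplus_jH^0(X,N_j-H).
\]
Each equation of class $H$ contributes one dimension, and the others contribute nothing. In our examples exactly one equation of class $H$ is invariant; the other one, in the second row, is anti-invariant. So $f=1$.

Finally, deform $(X,\sigma,\Gamma)$. Since $G$ permutes the $B_i$ transitively, they lie in $\QQ H\oplus(H^2(X,\QQ)^G)^\perp$ and remain algebraic. As $H^1(X,B_i)=0$, the embedding in $P$ deforms. So do the equations, because $H^1(X,N_j)=0$ and the restriction maps above are onto. Thus the nearby surfaces are complete intersections of the same classes, and $h^1(T_X(-H))$ is constant.

\subsection{Double covers of del Pezzo surfaces}
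Let $\ell=5$ or $6$, and let $Z$ be the smooth del Pezzo surface of degree $\ell$. It has an automorphism $\sigma$ of order $\ell$ which rotates an anticanonical cycle of $\ell$ lines. The group $G$ acts freely on this cycle and preserves the $2$-form with logarithmic poles along it. So $Z/G$ is a Du Val del Pezzo surface of degree one, and $|-2K_{Z/G}|$ is base point free.

Let $\Delta,\Delta'\subset Z$ be the pull-backs of two general members. Let $\psi:X\to Z$ be the double cover branched on $\Delta$, realized in the total space of $-K_Z$. The natural lift of $\sigma$ to $X$ is symplectic. With $\Gamma=\psi^*\Delta'$ we get a triple with $g=5$, $d=2$, $A=\psi^*(-K_Z)$ and $a=0$.

Let $\Theta$ be the ramification curve. There is an equivariant exact sequence
\[
0\to T_X(-H)\to\psi^*T_Z(-H)\to\OO_\Theta\to0 .
\]
The middle term pushes forward to $T_Z(2K_Z)\oplus T_Z(3K_Z)$. Its $H^0$ and $H^1$ vanish, by Serre duality and Bott vanishing on $Z$. The latter holds because $Z$ is toric for $\ell=6$, and by \cite[Theorem 2.1]{T} for $\ell=5$. So $H^1(T_X(-H))=H^0(\OO_\Theta)$ is the trivial representation, and $f=1$.

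Since $\rk(\Pic Z)^G=1$, the lattice $\psi^*\Pic Z$ remains algebraic when the triple deforms. By the local Torelli theorem the covering involution deforms too. So the same computation applies to the nearby surfaces. This proves Proposition \ref{ex}. \qed

\subsection{Proof of the theorems}
Let $S$ be Picard general, on a component where birationality is asserted. By Proposition \ref{std}, Section 6.2 and Proposition \ref{big}, the curve $\Gamma$ has Clifford index at least $3$ and $\dim\mathsf R^G=1$. Proposition \ref{models} then gives Theorem \ref{C}. So the very general point of such a component is alone in its fibre, and the map is birational onto its image.

On the other components the fibres have positive dimension. For $d=1$ and $g<g_\ell$ this is a dimension count. Otherwise their dimension is given by the table in Section 6.2 and by Proposition \ref{ex}. The formula $g=1+d^2A^2/2\ell$ turns these values into the table of Theorem \ref{B}. For the standard pairs $(6,3)$ and $(4,4)$, Proposition \ref{models} shows that the general fibre is irreducible and unirational. It is therefore a rational curve. This proves Theorems \ref{A} and \ref{B}. \qed

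\begin{remark}
Every entry of Theorem \ref{B} occurs. For $\ell\le6$, the embedding in Lemma \ref{irr} gives a K3 surface with Picard lattice $\Lambda$. Here $g\ge3$, so a base curve of $|\mathcal L|$ would produce an elliptic pencil orthogonal to $\mathbb M_\ell$, which is impossible. For $\ell=8$ take the surfaces $w^2=x_0^5x_2+x_0x_2^5+x_7^6$ and $x_0x_4(x_0^2+x_4^2)+x_1^4+x_7^4=0$, where $x_j$ has weight $j$ and $w$ has weight $1$.
\end{remark}

\begin{thebibliography}{KLV2}

\bibitem[ABS]{ABS} E. Arbarello, A. Bruno, E. Sernesi, \emph{On hyperplane sections of K3 surfaces}, Algebr. Geom. 4 (2017).

\bibitem[B]{B} A. Beauville, \emph{Fano threefolds and K3 surfaces}, The Fano Conference, Torino, 2004.

\bibitem[CDS]{CDS} C. Ciliberto, T. Dedieu, E. Sernesi, \emph{Wahl maps and extensions of canonical curves and K3 surfaces}, J. Reine Angew. Math. 761 (2020); arXiv:1802.04618.

\bibitem[CLM]{CLM} C. Ciliberto, A. Lopez, R. Miranda, \emph{Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds}, Invent. Math. 114 (1993).

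\bibitem[Cu]{Cu} S. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. 280 (1988).

\bibitem[DL]{DL} S. D'Evangelista, M. Lelli-Chiesa, \emph{Double covers of curves on Nikulin surfaces}, arXiv:2305.06128.

\bibitem[FV]{FV} G. Farkas, A. Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, Math. Ann. 354 (2012).

\bibitem[F]{F} S. Feyzbakhsh, \emph{Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing}, J. Reine Angew. Math. 765 (2020), and its sequel, part II.

\bibitem[GV]{GV} A. Garbagnati, A. Verra, \emph{Views on level $\ell$ curves, K3 surfaces and Fano threefolds}, arXiv:2108.12215.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Special divisors on curves on a K3 surface}, Invent. Math. 89 (1987).

\bibitem[Ha]{Ha} R. Haburcak, \emph{Curves on Brill--Noether special K3 surfaces}, arXiv:2306.11664.

\bibitem[IP]{IP} V. Iskovskikh, Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

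\bibitem[Ka]{Ka} Y. Kawamata, \emph{Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988).

\bibitem[Kn]{Kn} A. L. Knutsen, \emph{On $k$th-order embeddings of K3 surfaces and Enriques surfaces}, Manuscripta Math. 104 (2001).

\bibitem[KLV1]{KLV1} A. L. Knutsen, M. Lelli-Chiesa, A. Verra, \emph{Half Nikulin surfaces and moduli of Prym curves}, arXiv:1708.07339.

\bibitem[KLV2]{KLV2} A. L. Knutsen, M. Lelli-Chiesa, A. Verra, \emph{Moduli of non-standard Nikulin surfaces in low genus}, arXiv:1802.01201.

\bibitem[M1]{M1} S. Mukai, \emph{Curves and K3 surfaces of genus eleven}, Moduli of vector bundles, Dekker, 1996.

\bibitem[M2]{M2} S. Mukai, \emph{Curves and Grassmannians}, Algebraic geometry and related topics (Inchon, 1992), International Press, 1993.

\bibitem[M3]{M3} S. Mukai, \emph{Curves and symmetric spaces, II}, Ann. of Math. 172 (2010).

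\bibitem[Na]{Na} Y. Namikawa, \emph{Smoothing Fano 3-folds}, J. Algebraic Geom. 6 (1997).

\bibitem[N1]{N1} V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. 38 (1980).

\bibitem[N2]{N2} V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[P1]{P1} Yu. Prokhorov, \emph{On the degree of Fano threefolds with canonical Gorenstein singularities}, Sb. Math. 196 (2005).

\bibitem[P2]{P2} Yu. Prokhorov, \emph{$G$-Fano threefolds, I}, Adv. Geom. 13 (2013).

\bibitem[P3]{P3} Yu. Prokhorov, \emph{$G$-Fano threefolds, II}, Adv. Geom. 13 (2013); arXiv:1101.3854.

\bibitem[P4]{P4} Yu. Prokhorov, \emph{Equivariant minimal model program}, Russian Math. Surveys 76 (2021).

\bibitem[R]{R} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

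\bibitem[Sh]{Sh} I. Shatova, \emph{Brill--Noether generality of curves and K3 surfaces}, arXiv:2601.14709.

\bibitem[T]{T} B. Totaro, \emph{Bott vanishing for algebraic surfaces}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1812.10516.

\bibitem[W]{W} J. Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. 6 (1997).

\bibitem[Z]{Z} Q. Zhang, \emph{Rational connectedness of log $\QQ$-Fano varieties}, J. Reine Angew. Math. 590 (2006).

\end{thebibliography}

\end{document}
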